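# A short proof of the Prandi–Rizzi–Seri criterion for quantum confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prandi, Rizzi and Seri gave a criterion, in terms of an effective potential, for the essential self-adjointness of a Schrödinger operator on a non-complete Riemannian manifold. We give a short proof of their theorem at full strength, including compactness of the resolvent. The new step is to test a Hardy inequality with $f^{1-i\tau}u$, where $u$ is a deficiency vector and $f$ is the minimum of two explicit functions. This replaces the Agmon estimate, the reduction to semibounded operators and the commutator theorem.

## 1. Introduction

### The theorem

Let $(M,g)$ be a smooth Riemannian manifold without boundary, with a smooth positive measure $\omega$. Integrals and $L^2$ norms refer to $\omega$, and $\Delta=\operatorname{div}_\omega\nabla$. For a real potential $V\in L^2_{\rm loc}(M)$, put

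$$
H=-\Delta+V,\qquad D(H)=C_c^\infty(M),\qquad Q(v)=\int\big(|\nabla v|^2+V|v|^2\big).
$$

Let $\hat M$ be the metric completion of $M$. Let $\delta>0$ be the distance from the metric boundary $\hat M\setminus M$, with $\delta=\infty$ if that boundary is empty. A prime on a function denotes its derivative along the flow of $\nabla\delta$. Where $\delta$ is $C^2$, the *effective potential* is

$$
V_{\rm eff}=h^2+h',\qquad h=\tfrac12\Delta\delta .
$$

Lemma 5 shows that it is well defined and continuous.

**Theorem 1** (Prandi–Rizzi–Seri [PRS, Theorem 1]). *Suppose that $\delta$ is $C^2$ on $\{\delta\le\varepsilon\}$ for some $\varepsilon>0$. Suppose that there are $\kappa\ge0$, $\varepsilon_0<\varepsilon$ and a Lipschitz function $\nu:M\to\mathbb R$ such that*

$$
V_{\rm eff}+V\ge\frac{3}{4\delta^2}-\frac\kappa\delta-\nu^2\quad\text{on }\{\delta\le\varepsilon\}, \tag{1}
$$

$$
V\ge-\nu^2\quad\text{on }\{\delta>\varepsilon_0\}. \tag{2}
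$$

*Then $H$ is essentially self-adjoint. If $\hat M$ is compact, the closure $\overline H$ has compact resolvent, so its spectrum is discrete with finite multiplicities.*

### Previous proofs

The proof in [PRS] has four stages.

1. A Hardy inequality is proved in normal coordinates.
2. For $\nu=0$, an Agmon estimate gives self-adjointness. This follows Nenciu–Nenciu [NN1] and Colin de Verdière–Truc [CT].
3. General $\nu$ is reached through the commutator theorem of Faris and Lavine [FL].
4. Compactness is obtained by a diagonal extraction.

I know of no other proof of the full statement. The sub-Riemannian extension [FPR] follows the same plan with $V=0$. On Euclidean domains, Nenciu and Nenciu [NN2, NN3] obtain Hardy inequalities more directly by the vector field method, and then apply Agmon estimates to semibounded operators. Also on Euclidean domains, Brusentsev [B1] reduces non-semibounded problems to semibounded ones. The criteria for incomplete manifolds in [MT, BV, BLV] impose different assumptions on the potential and on the metric boundary.

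### What is new

Put $\rho=\min(1,\delta)$, a positive $1$-Lipschitz function. We prove the following statement directly. It needs no smoothness of $\delta$ and no semiboundedness of $H$.

**Theorem 2.** *Let $V\in L^2_{\rm loc}(M)$ be locally bounded below. Suppose that, for some Lipschitz function $w\ge0$,*

$$
Q(v)\ge\int(\rho^{-2}-w^2)|v|^2\qquad\text{for all }v\in C_c^\infty(M). \tag{3}
$$

*Then $H$ is essentially self-adjoint. If $\hat M$ is compact, $\overline H$ has compact resolvent.*

For constant $w$, criteria of this form go back to [NN1, CT]. The contribution of this paper is the proof in Section 3, which rests on two observations.

* If $H^*u=i\lambda u$, giving a cutoff $f$ the phase $f^{-i\tau}$ produces a term $\lambda\tau\|fu\|^2$ with a favourable sign. For large $\tau$ this term absorbs $w^2$.
* For $f=\min(k\rho,\chi)$, the Hardy term cancels the gradient term wherever $f=k\rho$. No Agmon weight has to be constructed.

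Section 4 derives (3) from (1) and (2) by completing a square.

The other ideas are known. Identity (4) below is classical for $\tau=0$; see [A]. Completing a square is the vector field method [B2, NN2]. Test functions with logarithmic phase were used by Cialdea and Maz'ya [CM] for a different problem, $L^p$-dissipativity. The metric in Lemma 4 is a truncation of the quasihyperbolic metric of [GP].

No result of [PRS] is used. Besides textbook local elliptic theory, Rellich's theorem and the deficiency index criterion, we quote two results.

* **Kato's inequality** ([K, Lemma A]; see also [BMS, §5]). If $u,\Delta u\in L^1_{\rm loc}$, then $\Delta|u|\ge\operatorname{Re}\big((\bar u/|u|)\Delta u\big)$ as distributions. Here $\bar u/|u|=0$ where $u=0$.
* **The Hopf–Rinow theorem** [BBI, Proposition 2.5.22]. Closed balls in a complete, locally compact length space are compact.

The components of $M$ can be treated separately, and there are finitely many if $\hat M$ is compact. We therefore assume that $M$ is connected.

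## 2. Two standard facts

**Lemma 3.** *Let $V\in L^2_{\rm loc}$ be locally bounded below, and let $H^*u=i\lambda u$ with $\lambda\in\mathbb R$. Then $u\in L^\infty_{\rm loc}\cap W^{2,2}_{\rm loc}$.*

*Proof.* We have $\Delta u=(V-i\lambda)u\in L^1_{\rm loc}$, so Kato's inequality gives $\Delta|u|\ge V|u|$. On an open set where $V\ge-c$, the distribution $\mu=(\Delta+c)|u|$ is therefore a nonnegative Radon measure.

On a small ball compactly contained in this set, $-\Delta-c$ has a nonnegative Dirichlet Green function $G$. The function $|u|+G\mu$ is annihilated by $\Delta+c$, so it is smooth. It dominates $|u|$, so $u\in L^\infty_{\rm loc}$. Hence $\Delta u\in L^2_{\rm loc}$ and $u\in W^{2,2}_{\rm loc}$. ∎

**Lemma 4.** *There are compactly supported Lipschitz functions $\theta_j:M\to[0,1]$ with $\theta_j\to1$ pointwise and $|\nabla\theta_j|\le1/(j\rho)$ almost everywhere.*

*Proof.* Let $d$ be the distance of $g$, and $\tilde d$ the length distance of $\rho^{-2}g$. They define the same topology on $M$. Since $\rho\le1$ and $\rho$ is $1$-Lipschitz,

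$$
\tilde d(x,y)\ge d(x,y),\qquad \tilde d(x,y)\ge|\log\rho(x)-\log\rho(y)|.
$$

A $\tilde d$-Cauchy sequence thus converges in $\hat M$ with $\rho$ bounded away from zero, so it converges in $M$. By Hopf–Rinow, closed $\tilde d$-balls are compact. Fix $o\in M$ and take $\theta_j=(1-\tilde d(o,\cdot)/j)_+$. ∎

## 3. Proof of Theorem 2

### An identity

Let $u\in L^\infty_{\rm loc}\cap W^{2,2}_{\rm loc}$, let $f\ge0$ be Lipschitz with compact support, and let $\tau\in\mathbb R$. The map $t\mapsto t^{1-i\tau}$, extended by $0$ at $0$, is Lipschitz on $[0,\infty)$. Hence $v=f^{1-i\tau}u$ is a bounded, compactly supported $W^{1,2}$ function.

Write a dot for the complex bilinear extension of $g$. Almost everywhere,

$$
\begin{aligned}
|\nabla v|^2&=|f\nabla u+(1-i\tau)u\nabla f|^2\\
&=\operatorname{Re}\big[(1+i\tau)\nabla u\cdot\nabla(f^2\bar u)\big]+(1+\tau^2)|\nabla f|^2|u|^2 .
\end{aligned}
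$$

(On $\{f=0\}$ all terms vanish almost everywhere.) Adding $V|v|^2$ and integrating by parts gives

$$
Q(f^{1-i\tau}u)=\operatorname{Re}\Big[(1+i\tau)\int f^2\bar u\,(-\Delta u+Vu)\Big]+(1+\tau^2)\int|\nabla f|^2|u|^2 . \tag{4}
$$

Inequality (3) applies to this $v$. Indeed, mollification in charts approximates $v$ in $W^{1,2}$ and boundedly almost everywhere, with supports in a fixed compact set.

### Essential self-adjointness

Let $L$ be a Lipschitz constant for $w$, and fix $\lambda>1+L^2$. Since $H$ is symmetric and commutes with complex conjugation, it suffices to show that $H^*u=i\lambda u$ implies $u=0$.

By Lemma 3, identity (4) applies to such a $u$. The first term on its right side equals $-\lambda\tau\|fu\|^2$. So (3) gives

$$
\int(\rho^{-2}+\lambda\tau)f^2|u|^2\le\int\big((1+\tau^2)|\nabla f|^2+w^2f^2\big)|u|^2 . \tag{5}
$$

This remains true for every Lipschitz $f\ge0$ such that $f/\rho$ and $wf$ are bounded. To see this, apply (5) to $\theta_jf$, note that $f\nabla\theta_j\to0$ in $L^\infty$, and use dominated convergence.

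For $k,R>0$ choose

$$
\chi=\frac1{R+w},\qquad f=\min(k\rho,\chi),\qquad A_k=\{k\rho<\chi\}.
$$

Then $f/\rho\le k$ and $wf\le1$. Almost everywhere on $A_k$ we have $|\nabla f|\le k=f/\rho$. Almost everywhere outside $A_k$ we have $f=\chi$ and $|\nabla f|=|\nabla\chi|\le L/R^2$. Insert these bounds into (5) and cancel $k^2\int_{A_k}|u|^2$ from both sides:

$$
\int_{M\setminus A_k}\frac{\chi^2}{\rho^2}|u|^2+\lambda\tau\|fu\|^2
\le\tau^2k^2\int_{A_k}|u|^2+\Big(1+\frac{(1+\tau^2)L^2}{R^4}\Big)\|u\|^2 . \tag{6}
$$

For fixed $R$, as $k\to\infty$, the sets $A_k$ decrease to the empty set and $f$ increases to $\chi$. We use (6) twice.

*First take $\tau=0$.* Monotone convergence gives $\chi u/\rho\in L^2$. Since $k<\chi/\rho$ on $A_k$, it follows that

$$
k^2\int_{A_k}|u|^2\le\int_{A_k}\frac{\chi^2}{\rho^2}|u|^2\longrightarrow0\qquad(k\to\infty).
$$

*Now take $\tau=R^2$.* Drop the first term of (6) and let $k\to\infty$:

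$$
\lambda\,\Big\|\frac{R}{R+w}\,u\Big\|^2\le\big(1+L^2+L^2R^{-4}\big)\|u\|^2 .
$$

Letting $R\to\infty$ gives $\lambda\|u\|^2\le(1+L^2)\|u\|^2$. Hence $u=0$.

### Compactness of the resolvent

Let $\hat M$ be compact, so that $w$ is bounded. The set

$$
S=\{v\in C_c^\infty(M):\|v\|+\|Hv\|\le1\}
$$

is dense in the graph-norm unit ball of $\overline H$. It therefore suffices to show that $S$ is totally bounded in $L^2$. By (3), there is a constant $C$ with $\|v/\rho\|\le C$ for all $v\in S$.

For $0<s<1$, the set $\{\rho\ge s\}\subset M$ is closed in $\hat M$, hence compact. Choose $f\in C_c^\infty(M;[0,1])$ equal to $1$ on it. For $v\in S$,

$$
\|v-fv\|\le Cs,\qquad Q(fv)\le1+\sup|\nabla f|^2,
$$

where the second bound is (4) with $\tau=0$. Since $V$ is bounded below on $\operatorname{supp}f$, the set $fS$ is bounded in $W^{1,2}$. By Rellich's theorem it is totally bounded in $L^2$. As $s$ is arbitrary, so is $S$. ∎

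## 4. Proof of Theorem 1

Put $U=\{\delta<\varepsilon\}$. For smooth $\delta$, the next lemma is just the eikonal equation and the divergence theorem. We include a proof because $\delta$ is only $C^2$.

**Lemma 5.** *On $U$ we have $|\nabla\delta|=1$, and $h'$ exists and is continuous. If $F\in C_c(U)$ has a continuous derivative $F'$, then*

$$
\int(F'+2hF)=0. \tag{7}
$$

*Proof.* Let $N=\nabla\delta$, a $C^1$ vector field on $U$. For small $s>0$, every path from $x$ towards the metric boundary crosses the geodesic sphere of radius $s$ about $x$. The minimum of $\delta$ on this sphere is therefore $\delta(x)-s$, which gives $|N(x)|=1$.

It follows that $\nabla_NN=\frac12\nabla|N|^2=0$, so the local flow of $N$ is $\Phi_s(x)=\exp_x(sN(x))$. Let $J(s,x)$ be its Jacobian with respect to $\omega$. In coordinates, $J$ is a smooth function of $s$, $x$, $N(x)$ and $DN(x)$. Thus all its $s$-derivatives exist and are jointly continuous.

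Liouville's formula reads $\partial_s\log J(s,x)=2h(\Phi_s(x))$. Hence $2h'=\partial_s^2\log J|_{s=0}$ exists and is continuous. Differentiating $\int(F\circ\Phi_s)\,J(s,\cdot)=\int F$ at $s=0$ gives (7). ∎

Since $V_{\rm eff}$ is continuous on $U$, conditions (1) and (2) show that $V$ is locally bounded below. It remains to verify (3). Increasing $\varepsilon_0$ if necessary, we may assume $0<\varepsilon_0<\varepsilon$.

On $U$ put $a=h-\frac1{2\delta}+\kappa$. Since $\delta'=1$,

$$
a'+2ha-a^2=h'+\frac1{2\delta^2}+h^2-\Big(\frac1{2\delta}-\kappa\Big)^2
=V_{\rm eff}+\frac1{4\delta^2}+\frac\kappa\delta-\kappa^2 .
$$

For $v\in C_c^1(U)$, formula (7) with $F=a|v|^2$ gives

$$
\int|\nabla v|^2\ge\int|v'|^2=\int|v'+av|^2+\int(a'+2ha-a^2)|v|^2 .
$$

Together with (1), this yields

$$
Q(v)\ge\int(\delta^{-2}-\nu^2-C_0)|v|^2,\qquad C_0=\kappa^2+\varepsilon_0^{-2}. \tag{8}
$$

By (2), inequality (8) also holds for $v\in C_c^1(\{\delta>\varepsilon_0\})$.

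We join the two cases by the usual IMS localization. Choose a smooth function $\alpha:\mathbb R\to[0,\pi/2]$ that equals $0$ near $(-\infty,\varepsilon_0]$ and $\pi/2$ near $[\varepsilon,\infty)$, and set $\alpha(\infty)=\pi/2$. For $v\in C_c^\infty(M)$, put

$$
v_1=v\cos\alpha(\delta),\qquad v_2=v\sin\alpha(\delta).
$$

Both functions satisfy (8). With $C_1=\sup|d\alpha/dt|^2$, we have

$$
|v_1|^2+|v_2|^2=|v|^2,\qquad
|\nabla v_1|^2+|\nabla v_2|^2\le|\nabla v|^2+C_1|v|^2 .
$$

Add the two inequalities (8) and use $\rho^{-2}\le\delta^{-2}+1$. This gives (3) with the Lipschitz function

$$
w=(\nu^2+C_0+C_1+1)^{1/2}.
$$

Theorem 2 now gives both conclusions of Theorem 1. ∎

## 5. Comparison with the original proof

Numbers in the left column refer to the arXiv version of [PRS].

| In [PRS] | Here |
|---|---|
| Product structure near the boundary and a distributional Riccati equation (2.1, 2.2) | Liouville's formula for a local flow |
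| Regularity and duality results for singular potentials, quoted from [BMS] (3.2, 3.5) | Local boundedness, from Kato's inequality |
| Unitary transformation and one-dimensional Hardy inequality, leaving a term $\kappa/\delta$ (3.3) | One completed square, which also removes $\kappa/\delta$ |
| Agmon estimate with a weight defined by an ODE (3.4), then an auxiliary operator, two operator estimates and the commutator theorem (3.6) | Inequality (6), used at $\tau=0$ and $\tau=R^2$ |
| Estimates on $D(H^*)$ and a diagonal extraction (3.7) | Total boundedness on $C_c^\infty(M)$ |

The present proof also avoids two properties that are used in [PRS] but do not follow from the hypotheses. The proof of Proposition 3.4 there uses that closed bounded sets at positive distance from the metric boundary are compact. Propositions 3.6 and 3.7 use $V\ge-\nu^2$ on all of $M$.

Both properties fail for

$$
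M=(0,\infty)\times\mathbb R,\qquad g=dr^2+r^2d\vartheta^2,\qquad d\omega=r^5\,dr\,d\vartheta,\qquad V=-3r^{-2}.
$$

Here the metric boundary is one point, $\delta=r$, and $V_{\rm eff}+V=3/(4r^2)$. So (1) and (2) hold with a constant $\nu$. However, the closed set $\{r=1\}$ has diameter $2$ and is not compact. Moreover, $V$ is unbounded below on $\{r\le1\}$, where every Lipschitz function is bounded. Our proof covers this example because it takes its cutoffs from Lemma 4 and uses no global lower bound other than (3).
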